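\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist,microtype}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand\Defn[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sl}{\mathrm{S}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Lk}{lk}

\title{Stacked polytopes by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stacked triangulations that appear in the equality case of the generalized lower bound theorem. To suitable families of regular triangulations we attach simplicial polytopes whose stresses are localized in the cells on which the family disagrees. If every such cell has a clear majority, the stresses vanish, and the stacked triangulation of the polytope contains the majority triangulation as a link. This has the following consequences.
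\begin{compactitem}[$\circ$]
\item We disprove McMullen's conjecture that the stacked triangulation of a simplicial polytope is regular. It fails for $2$-stacked $d$-polytopes for every $d\ge 5$.
\item We disprove the weaker conjecture of Bagchi and Datta that it is shellable. It fails for $3$-stacked $d$-polytopes for every $d\ge 7$.
\item Finally, regularity fails already for some $d$-polytopes with $d+4$ vertices, the least number possible.
\end{compactitem}
\end{abstract}

\maketitle

\section*{Introduction}

Stacked polytopes are built by gluing simplices to one another, one at a time. By the lower bound theorem, in dimension at least four they are the simplicial polytopes with $g_2=0$. The generalized lower bound theorem, conjectured by McMullen and Walkup \cite{MW} and completed by Murai and Nevo \cite{MN}, extends this to all degrees: if $g_{k+1}(P)=0$ and $2k+2\le d$, then the simplicial $d$-polytope $P$ has a unique triangulation without interior faces of dimension less than $d-k$. The theorem produces this triangulation all at once, as a clique complex, and does not say how to build it. Two questions remain: is the triangulation
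\begin{compactenum}[\rm (A)]
\item regular, that is, the projection of the lower hull of a polytope, or at least
\item shellable, so that it can again be assembled one simplex at a time?
\end{compactenum}
McMullen \cite{McM} conjectured the first, and Bagchi and Datta \cite{BD} the second. Both conjectures are listed among the open problems at the end of \cite{MN}. They hold for $k=1$, and by a theorem of Lee \cite{Lee91} for polytopes with at most $d+3$ vertices. Murai and Nevo also observed that the join of Rudin's ball \cite{Rudin} with a simplex is a stacked ball without a shelling. That ball triangulates an iterated pyramid, however, and this pyramid is not simplicial.

Our goal is to show that both conjectures are false.

A step in our proof resembles Adiprasito's toric chordality \cite{Adi}, which extends Kalai's use of rigidity \cite{Kalai}. One reads $g_{k+1}$ as the dimension of a space of stresses, and controls that space through the supports of its elements. We perturb an iterated pyramid to a simplicial polytope, using one regular triangulation of the base for each apex. We think of the apices as voters. Every stress of the relevant degree turns out to be a sum of local stresses, one for each cell on which the voters disagree. A local stress fits into the boundary complex only if the vote is close. Hence $g_{k+1}$ vanishes as soon as each cell has a clear majority, and the clique complex then follows that majority in every cell.

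Nothing in this argument makes the decisions in different cells consistent. As in Condorcet's paradox, where a majority of linear orders is cyclic, a majority of regular triangulations need not be regular. We will see that it need not even be shellable.

This decides (A) for all values of $k$ and $d$, and (B) for all $k\ne2$. We do not know the answer to (B) for $k=2$.

\section{Reminder: Stacked triangulations}\label{sec:rem}

Subdivisions and triangulations are geometric, and faces are identified with their vertex sets. The maximal faces of a subdivision are its \Defn{cells}. A triangulation of a $d$-polytope, or more generally a simplicial $d$-ball, is \Defn{$k$-stacked} if every face with at most $d-k$ vertices lies in the boundary. (This is the convention of \cite{MN}; the index in \cite{Adi} is larger by one.) A $k$-stacked ball is also $(k+1)$-stacked. The \Defn{clique complex} $\Cl_j\Delta$ of a simplicial complex $\Delta$ consists of the vertex sets all of whose subsets of size at most $j$ are faces of $\Delta$. As usual, $g_j(P)=h_j(\partial P)-h_{j-1}(\partial P)$.

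\begin{thm}[Murai--Nevo \cite{MN}, see also {\cite[Theorem 7.1]{Adi}} and \cite{BD}]\label{thm:glbt}
Let $P$ be a simplicial $d$-polytope.
\begin{compactenum}[\rm (A)]
\item If $d\ge 2k+2$ and $g_{k+1}(P)=0$, then $\Cl_{k+1}\partial P$ is a $k$-stacked triangulation of $P$.
\item If $d\ge 2k+1$, then $\partial P$ is the boundary of at most one $k$-stacked ball.
\end{compactenum}
\end{thm}

A function $\omega$ on a finite point set $A$ \Defn{induces} the subdivision obtained by projecting the lower hull of the points $(a,\omega(a))$. Subdivisions of this kind are \Defn{regular}. Regular triangulations are shellable, so part (A) of the following conjecture implies part (B).

\begin{conj}\label{conj}
Let $T$ be a $k$-stacked triangulation of a simplicial $d$-polytope, where $d\ge 2k+1$. Then
\begin{compactenum}[\rm (A)]
\item \emph{(McMullen \cite{McM})} $T$ is regular;
\item \emph{(Bagchi--Datta \cite{BD})} $T$ is shellable.
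\end{compactenum}
\end{conj}

This is the formulation in \cite{MN}. McMullen considered the range $d\ge 2k+2$.

\begin{thm}\label{thm:main}
\leavevmode
\begin{compactenum}[\rm (A)]
\item For every $d\ge5$, some simplicial $d$-polytope has a $2$-stacked triangulation that is not regular. For $d\ge6$ it can be chosen with $3d-6$ vertices and $g_3=0$.
\item For every $d\ge7$, some simplicial $d$-polytope has a $3$-stacked triangulation that is not shellable. For $d\ge8$ it can be chosen with $5d-13$ vertices and $g_4=0$.
\end{compactenum}
Hence, throughout the range $d\ge 2k+1$, Conjecture~\ref{conj}(A) fails if $k\ge2$, and Conjecture~\ref{conj}(B) fails if $k\ge3$.
\end{thm}

We use the following standard facts, cf.\ \cite{DRS,McM,Stanley}.
\begin{compactenum}[\rm (F1)]
\item For small $\varepsilon>0$, the subdivision induced by $\omega+\varepsilon\omega'$ arises from that of $\omega$ by subdividing each cell according to $\omega'$.
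\item \Defn{Placing} a new point outside a triangulated polytope, that is, joining it to the boundary faces it sees, preserves regularity.
\item Let $\sigma$ be a proper face of a simplicial polytope $P$ with a triangulation $T$ on the vertices of $P$. Then $\Lk_\sigma T$ triangulates the face figure $P/\sigma$. If $T$ is regular, shellable or $k$-stacked, then so is $\Lk_\sigma T$.
\item A $k$-stacked ball has $h_j=0$ for $j>k$. In a shelling, $h_j$ counts the facets that share a ridge with exactly $j$ earlier facets.
\end{compactenum}

\section{Stress spaces}\label{sec:stress}

Let $\Gamma$ be a simplicial complex whose vertices $v$ carry vectors $u_v$. We write a linear dependence $\sum\rho(v)u_v=0$ as the linear form $\rho=\sum\rho(v)x_v$. A polynomial in the variables $x_v$ is a polynomial in such dependences if and only if it is annihilated by $\sum\ell(u_v)\,\partial/\partial x_v$ for every linear functional $\ell$. It is a \Defn{$j$-stress} of $\Gamma$ if, in addition, it is homogeneous of degree $j$ and the support of each of its monomials is a face of $\Gamma$. The $j$-stresses form the space $\Sl_j(\Gamma)$.

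Rescaling the vectors only rescales the variables. For a vertex set $\tau$ we put $\partial^\tau=\prod_{v\in\tau}\partial/\partial x_v$. This operator maps stresses to stresses supported in the star of $\tau$.

For points in affine space we always use homogeneous coordinates $u_v=(1,v)$, so these are the \emph{affine} stresses of Lee. We need two dimension counts, cf.\ \cite{Lee96,Stanley} and \cite[Section 2]{Adi}.
\begin{compactenum}[\rm (S1)]
\item \emph{Reisner's theorem.} If $T$ triangulates a polytope, then $\dim\Sl_j(T)=h_j(T)$. In particular, $\Sl_j(T)=0$ if $T$ is $k$-stacked and $j>k$.
\item \emph{The hard Lefschetz theorem.} If $P$ is a simplicial $d$-polytope and $j\le \frac d2$, then $\dim\Sl_j(\partial P)=g_j(P)$.
\end{compactenum}

\section{Profiles and their polytopes}\label{sec:profile}

Let $Q$ be a simplicial $q$-polytope, $q\ge2$. Let $\Sigma$ be a polytopal subdivision of $Q$ whose vertex set $A$ consists of the vertices of $Q$ and, possibly, of interior points. Assume that each cell of $\Sigma$ is a simplex or a simplicial polytope with $q+2$ vertices. Cells of the second kind are called \Defn{issues}.

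The vertices of an issue $C$ satisfy an affine dependence $\rho_C$ without zero coefficients, unique up to scaling. We fix one, and let $C=C_+\sqcup C_-$ be the partition by its signs. The convex hulls of $C_+$ and $C_-$ meet in the interior of $C$. Therefore
\begin{equation}\label{eq:own}
\text{no cell other than $C$ contains $C_+$ or $C_-$.}
\end{equation}
The issue has a \Defn{positive} triangulation, with cells $C\setminus c$ for $c\in C_+$, and a \Defn{negative} one, with cells $C\setminus c$ for $c\in C_-$. A function $\omega$ on $C$ induces the positive triangulation, the negative triangulation or the trivial subdivision according to whether
\[\langle\rho_C,\omega\rangle\ :=\ \sum_{a\in C}\rho_C(a)\,\omega(a)\]
is positive, negative or zero. Let $T_0$ be the triangulation of $Q$ obtained from $\Sigma$ by triangulating every issue positively.

A \Defn{profile} consists of these data together with functions $\omega_1,\dots,\omega_N:A\to\R$, each of which induces a triangulation that refines $\Sigma$. The elements of $[N]=\{1,\dots,N\}$ are the \Defn{voters}. No $\langle\rho_C,\omega_i\rangle$ is zero, and the \Defn{dissenters} on an issue $C$ form the set
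\[D_C\ :=\ \{i\in[N]:\langle\rho_C,\omega_i\rangle<0\}.\]
Neither $\Sigma$ nor $T_0$ is assumed to be regular.

Put $d=q+N$, and consider in $\R^{q+1}\times\R^N$ the vectors
\[u_a=(1,a,\omega_1(a),\dots,\omega_N(a)),\ \ a\in A,\qquad\text{and}\qquad u_i=(0,0,e_i),\ \ i\in[N].\]
They generate a pointed cone of dimension $d+1$. A bounded cross-section $P$ of this cone is the \Defn{polytope of the profile}. For $N=1$, this is the usual lifting of a regular triangulation, closed off by a point at vertical infinity.

Each affine dependence of $A$ extends uniquely to a linear dependence of these vectors, and all linear dependences arise in this way. For an issue $C$ the extension is
\[\wh\rho_C\ =\ \rho_C-\sum_{i\in[N]}\langle\rho_C,\omega_i\rangle\,x_i .\]
Its support is all of $C\cup[N]$, and its positive and negative parts are
\[\wh C_+=C_+\cup D_C\qquad\text{and}\qquad\wh C_-=C_-\cup([N]\setminus D_C).\]

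\begin{prp}\label{prp:faces}
The polytope $P$ is simplicial of dimension $d$, with vertex set $A\sqcup[N]$. Each proper face of $P$ has the form $\tau\cup U$, where $\tau$ lies in a cell $C$ of $\Sigma$ and $U\subseteq[N]$. Such a set is a face if and only if both of the following hold:
\begin{compactenum}[\rm (A)]
\item if $C$ is an issue, then $\tau\cup U$ contains neither $\wh C_+$ nor $\wh C_-$;
\item if $U=[N]$, then $\tau\in\partial Q$.
\end{compactenum}
\end{prp}

In particular $[N]$ is a face, and its face figure is $Q$. For the proof we need to know that voters can be averaged. For $\lambda\in\R^N_{\ge0}$ write $\omega_\lambda=\sum\lambda_i\omega_i$.

\begin{lem}\label{lem:mix}
If $\lambda\neq0$, then the subdivision $\Sigma_\lambda$ induced by $\omega_\lambda$ is obtained by subdividing each cell of $\Sigma$ according to $\omega_\lambda$.
\end{lem}

\begin{proof}
Define $f:Q\to\R$ on each cell of $\Sigma$ as the lower envelope of the values of $\omega_\lambda$ at the vertices of that cell. The proper faces of the cells are simplices, on which $f$ is the affine interpolation. Hence $f$ is continuous. By the local criterion for convexity \cite[Section 2.3]{DRS}, it suffices to show that $f$ has a strictly convex crease along each common facet $W$ of two cells.

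Let $f_i$ be the lower envelope of $\omega_i$ over $Q$, and let $f'=\sum\lambda_if_i$. This function is convex and agrees with $\omega_\lambda$ on $A$, so $f'\le f$. Each $f_i$ is affine on $W$ and has a strictly convex crease there. Thus the same holds for $f'$, and $f'=f$ on $W$. Near the relative interior of $W$, both $f$ and $f'$ are affine on either side. So the crease of $f$ is at least that of $f'$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prp:faces}}]
A linear functional that is nonnegative on our vectors is a pair $(\ell,\lambda)$, where $\ell$ is an affine function on $\R^q$, $\lambda\in\R_{\ge0}^N$, and $\ell+\omega_\lambda\ge0$ on $A$. The zero sets of the nonzero functionals of this kind are therefore
\begin{compactitem}[$\circ$]
\item the sets $\tau\cup[N]$ with $\tau\in\partial Q$, for $\lambda=0$, and
\item the sets $\tau\cup\{i:\lambda_i=0\}$ with $\tau$ a face of $\Sigma_\lambda$, for $\lambda\ne0$.
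\end{compactitem}
Here $\tau$ may be empty. By Lemma~\ref{lem:mix}, $\tau$ always lies in a cell of $\Sigma$. A nonzero dependence supported on a zero set would thus be a multiple of some $\wh\rho_C$. But no zero set contains $C\cup[N]$. Hence the zero sets are linearly independent, $P$ is simplicial, and its proper faces are the subsets of zero sets. These include all singletons.

Now let $\tau$ lie in the cell $C$. The set $\tau\cup[N]$ is a face exactly when $\tau\in\partial Q$, and then (A) holds automatically. For $U\ne[N]$, the set $\tau\cup U$ is a face exactly when $\tau$ lies in a cell of $\Sigma_\lambda$ for some nonzero $\lambda\ge0$ that vanishes on $U$. If $C$ is a simplex, this is no restriction. If $C$ is an issue, the condition on $\lambda$ is that $\langle\rho_C,\omega_\lambda\rangle\le0$ if $\tau\supseteq C_+$, and that $\langle\rho_C,\omega_\lambda\rangle\ge0$ if $\tau\supseteq C_-$. The first inequality requires a dissenter outside $U$, and the second a non-dissenter outside $U$. Conversely, if the required voters exist, a suitable $\lambda$ can be supported on them. This is condition (A).
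\end{proof}

\section{Localization of stresses and the majority theorem}\label{sec:majority}

\begin{thm}[Majority theorem]\label{thm:majority}
Let $P$ be the polytope of a profile. Assume that $d\ge 2k+2$, and that
\begin{compactenum}[\rm (A)]
\item $T_0$ is $k$-stacked, and
\item $|C_+|+|D_C|\le k+1$ for every issue $C$.
\end{compactenum}
Then $g_{k+1}(P)=0$, and the link of $[N]$ in the $k$-stacked triangulation of $P$ is $T_0$.
\end{thm}

We derive this from an exact description of the stresses of $P$. Like the partition of unity in \cite[Section 8]{Adi}, it writes every stress as a sum of local ones.

\begin{lem}[Stresses count close votes]\label{lem:local}
Assume that $T_0$ is $k$-stacked, that $k<j\le\frac d2$, and that $|C_+|\le j$ for every issue $C$. Then the powers
\[\wh\rho_C^{\,j},\qquad C\text{ an issue with }|\wh C_+|>j\text{ and }|\wh C_-|>j,\]
form a basis of $\Sl_j(\partial P)$. In particular, $g_j(P)$ is the number of such issues.
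\end{lem}

\begin{proof}
Let $\gamma\in\Sl_j(\partial P)$. Let $\bar\gamma$ be obtained from it by setting $x_i=0$ for all voters $i$. This substitution maps the dependences of $P$ isomorphically onto those of $A$, so $\bar\gamma$ determines $\gamma$. By Proposition~\ref{prp:faces}, $\bar\gamma$ is a stress of the simplicial complex $\Gamma$ of all subsets of cells of $\Sigma$.

\textbf{Splitting off the local stresses.} Let $C$ be an issue. By \eqref{eq:own}, the stress $\partial^{C_+}\bar\gamma$ involves only the variables of $C$. It is therefore a multiple of $\rho_C^{\,j-|C_+|}$, and there is a unique scalar $\mu_C$ with
\[\partial^{C_+}\bar\gamma\ =\ \mu_C\,\partial^{C_+}\rho_C^{\,j}.\]
Again by \eqref{eq:own}, $\partial^{C_+}$ annihilates $\rho_{C'}^{\,j}$ for every issue $C'\ne C$. So these powers are linearly independent, and the stress $\bar\gamma-\sum_C\mu_C\rho_C^{\,j}$ has no monomial whose support contains one of the sets $C_+$. The faces of $\Gamma$ that contain no $C_+$ are the faces of $T_0$. Since $\Sl_j(T_0)=0$ by (S1), this stress vanishes. Hence
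\begin{equation}\label{eq:split}
\gamma\ =\ \sum_C\mu_C\,\wh\rho_C^{\,j}.
\end{equation}

\textbf{Comparing supports.} Every monomial of degree $j$ in the variables of $C\cup[N]$ occurs in $\wh\rho_C^{\,j}$. Suppose that $\wh C_+$ or $\wh C_-$ has at most $j$ elements, and choose such a monomial whose support is this set. It does not occur in $\gamma$, because its support is not a face of $P$. By \eqref{eq:own}, it occurs in no other summand of \eqref{eq:split}. Thus $\mu_C=0$.

Conversely, suppose that both sets have more than $j$ elements. A subset $\tau\cup U$ of $C\cup[N]$ with at most $j$ elements then satisfies condition (A) of Proposition~\ref{prp:faces}. If $U=[N]$, it follows that $\tau\not\supseteq C_+$, so $\tau\in T_0$. Moreover $|\tau|\le j-N\le q-k$, so $\tau\in\partial Q$. Hence condition (B) holds too, and $\wh\rho_C^{\,j}$ is a stress of $\partial P$.

The last assertion follows from (S2).
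\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:majority}}]
Assumption (B) says that $|\wh C_+|\le k+1$ for every issue. Lemma~\ref{lem:local} with $j=k+1$ gives $g_{k+1}(P)=0$. By Theorem~\ref{thm:glbt}, the $k$-stacked triangulation of $P$ is $T=\Cl_{k+1}\partial P$.

Consider a set $\tau\cup U$ with $\tau\in T_0$, $U\subseteq[N]$ and $|\tau\cup U|\le d-k$. It contains no $\wh C_+$, because $\tau$ contains no $C_+$. It contains no $\wh C_-$, because
\[|\wh C_-|\ =\ d+2-|\wh C_+|\ \ge\ d-k+1.\]
If $U=[N]$, then $|\tau|\le q-k$, and so $\tau\in\partial Q$. By Proposition~\ref{prp:faces}, $\tau\cup U$ is a face of $P$.

Since $k+1\le d-k$, it follows that $\tau\cup[N]\in T$ for all $\tau\in T_0$. Thus $\Lk_{[N]}T$ is a triangulation of $Q$ that contains $T_0$, and the two coincide.
\end{proof}

\begin{cor}\label{cor:transfer}
In the situation of Theorem~\ref{thm:majority}, suppose that $T_0$ is not regular (respectively, not shellable). Then both $P$ and its vertex figure at a voter have $k$-stacked triangulations that are not regular (respectively, not shellable).
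\end{cor}

\begin{proof}
Both $T$ and the link of a voter in $T$ are $k$-stacked and have $T_0$ as a link. Apply (F3).
\end{proof}

\section{A Condorcet cycle in the plane}\label{sec:plane}

For regularity, the classical pinwheel triangulation suffices, cf.\ \cite{DRS,Lee91}.

\begin{lem}\label{lem:plane}
For every $N\ge3$ there is a profile with $q=2$, $|A|=2N$ and $N$ voters in which every issue has exactly one dissenter, and for which $T_0$ is not regular.
\end{lem}

\begin{proof}
Let $b_j$, $j\in\Z/N$, be the vertices of a regular $N$-gon centered at the origin, in cyclic order. Put $a_j=2b_j$. The function that is $0$ on the $b_j$ and $1$ on the $a_j$ induces the subdivision of the outer polygon into the inner polygon and the trapezoids $\{a_j,a_{j+1},b_j,b_{j+1}\}$. Choose generic heights $\eta_j$ for the $b_j$, and obtain $\Sigma$ by triangulating the inner polygon accordingly. The issues are the trapezoids, with dependences
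\[\rho_j\ =\ (x_{a_{j+1}}-2x_{b_{j+1}})-(x_{a_j}-2x_{b_j}).\]
These sum to zero. So no $\omega$ satisfies $\langle\rho_j,\omega\rangle>0$ for all $j$, and $T_0$ is not regular.

For a voter $i$, let $r_i(j)\in\{0,\dots,N-1\}$ be the residue of $j-i$, and set
\[\omega_i(b_j)=\varepsilon\eta_j,\qquad\omega_i(a_j)=1+2\varepsilon\eta_j+\varepsilon r_i(j).\]
Then $\langle\rho_j,\omega_i\rangle=\varepsilon(r_i(j+1)-r_i(j))$. This is negative for $i\equiv j+1$ and positive otherwise. By (F1), for small $\varepsilon>0$ each $\omega_i$ induces a triangulation that refines~$\Sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(A)}]
For $d\ge6$, take the profile of Lemma~\ref{lem:plane} with $N=d-2$. Every triangulation of a polygon is $2$-stacked, and $|C_+|+|D_C|=3$ for every issue. So Theorem~\ref{thm:majority} and Corollary~\ref{cor:transfer} apply with $k=2$. The polytope has $3N=3d-6$ vertices. For $d=5$, take the vertex figure of the $6$-dimensional example at a voter.
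\end{proof}

\begin{rem}
For $d=6$ the vanishing of $g_3$ can be checked by hand. By Proposition~\ref{prp:faces}, $P$ has $12$ vertices, $6+32+21=59$ edges and $4+40+12=56$ facets. The Dehn--Sommerville relations then give $h(\partial P)=(1,6,14,14,14,6,1)$.
\end{rem}

\section{A majority without a shelling}\label{sec:space}

Triangulations of polygons are shellable, so we move to $q=3$. As in the balls of Rudin \cite{Rudin} and Ziegler \cite{Ziegler}, the obstruction will be that no tetrahedron can come last. In addition, we need many disjoint sets of flips, each of which makes the ball regular.

\begin{thm}\label{thm:ball}
For every $N\ge3$ there is a profile with $q=3$, $|A|=4N+2$ and $N$ voters such that
\begin{compactenum}[\rm (A)]
\item every point of $A$ is a vertex of $Q$,
\item every issue has $|C_+|=3$ and at most one dissenter, and
\item $T_0$ is not shellable.
\end{compactenum}
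\end{thm}

Indices $a,b,c$ now range over $\Z/2N$. Let $K$ be an antiprism over an $N$-gon with a low pyramid attached to each base. This is a simplicial $3$-polytope with vertices $v_a$ and two poles. Write $z_a$ for the pole adjacent to $v_a$, which depends only on the parity of $a$. The facets of $K$ are the triangles $\{v_{a-1},v_a,v_{a+1}\}$ and $\{v_a,v_{a+2},z_a\}$.

An \Defn{arc} is a pair $(a,b)$ with $b\in\{a+1,a+2\}$. Arcs correspond bijectively to facets by
\[t_{ab}\ :=\ \{v_a,v_b,y_{ab}\},\qquad\text{where}\quad y_{a,a+1}:=v_{a-1}\quad\text{and}\quad y_{a,a+2}:=z_a.\]
The vertex $v_c$ lies in five facets, namely
\[t_{c,c+1},\quad t_{c-1,c},\quad t_{c-2,c},\quad t_{c,c+2}\qquad\text{and}\qquad t_{c+1,c+2}=\{v_c,v_{c+1},v_{c+2}\}.\]
Choose a vector $\delta_c$ whose inner product with the outer normal is positive for the first four facets and negative for the fifth. For instance, take the vector from the barycenter of the fifth facet to $v_c$, and tilt it slightly. For small $\varepsilon>0$ put
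\[p_c\ :=\ v_c+\varepsilon\delta_c.\]
Thus $p_c$ lies beyond $t_{ab}$ exactly when $c\in\{a,b\}$.

For $W\subseteq\Z/2N$, let $K_W$ be the convex hull of $K$ and the points $p_c$ with $c\in W$. Write $v_c^W=p_c$ if $c\in W$, and $v_c^W=v_c$ otherwise.

\begin{lem}\label{lem:hull}
If $\varepsilon$ is small enough, the following hold for all $W$.
\begin{compactenum}[\rm (A)]
\item The facets of $K_W$ are the triangles $t^W_{ab}=\{v_a^W,v_b^W,y_{ab}\}$ for all arcs $(a,b)$, and the triangles $s^W_{ab}=\{v_a,p_a,v_b^W\}$ for the arcs with $a\in W$.
\item For $c\notin W$, the point $p_c$ lies strictly beyond the facets indexed by arcs that contain $c$, and strictly beneath all others.
\end{compactenum}
\end{lem}

\begin{proof}
Claim (A) is clear for $W=\varnothing$. We show that (A) implies (B), and that the two together imply (A) for $W\cup\{c\}$.

As $\varepsilon\to0$, the plane of $t_{ab}^W$ converges to that of $t_{ab}$. The plane of $s^W_{ab}$ converges to the plane through $v_a$ and $v_b$ parallel to $\delta_a$. The two facets of $K$ at the edge $v_av_b$ are $t_{ab}$ and $t_{a+1,a+2}$, and $\delta_a$ points beyond the first and beneath the second. So the normal of this limit plane is a strictly positive combination of their outer normals. It follows that the plane supports $K$ exactly in the edge $v_av_b$. It also follows that $\delta_b$ points beyond it, since $\delta_b$ points beyond both facets.

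Let $c\notin W$. If a facet of $K_W$ does not have $v_c$ as a vertex, then $v_c$ lies strictly beneath its limit plane, and so $p_c$ lies strictly beneath the facet. If it has $v_c$ as a vertex, the side of $p_c$ is given by the inner product of $\delta_c$ with the limit normal. This is negative for $t^W_{c+1,c+2}$. It is positive for the remaining facets at $v_c$, which are those indexed by arcs containing $c$. This proves (B).

So $p_c$ sees all facets at $v_c$ except $\{v_c,v^W_{c+1},v^W_{c+2}\}$, and no others. Adding $p_c$ therefore replaces $v_c$ by $p_c$ in each visible facet, and creates the two further facets $\{v_c,p_c,v_{c+1}^W\}$ and $\{v_c,p_c,v_{c+2}^W\}$. This is (A) for $W\cup\{c\}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ball}}]
Let $A$ consist of the vertices of $K$ and all the points $p_c$, and let $Q$ be its convex hull. By Lemma~\ref{lem:hull}, $Q$ is simplicial and has vertex set $A$. This is claim (A).

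\medskip
\textbf{The issues.} Fix a regular triangulation $\Lambda$ of $K$ without new vertices, and place the points $p_c$ in some linear order. By (F2) the result is a regular triangulation of $Q$. Each new tetrahedron is the cone over a facet of some $K_W$, and so belongs to an arc. By Lemma~\ref{lem:hull}, the tetrahedra that belong to the arc $(a,b)$ are, with $y=y_{ab}$,
\begin{align}
&\{v_a,v_b,y,p_a\},\quad\{p_a,v_b,y,p_b\},\quad\{v_a,p_a,v_b,p_b\}&&\text{if $a$ precedes $b$,}\label{eq:three}\\
&\{v_a,v_b,y,p_b\},\quad\{v_a,p_b,y,p_a\}&&\text{if $b$ precedes $a$.}\label{eq:two}
\end{align}
Put $C_+=\{v_a,y,p_b\}$ and $C_-=\{p_a,v_b\}$. The tetrahedra \eqref{eq:three} close up around the edge $C_-$, so the line through $C_-$ crosses the relative interior of the triangle $C_+$. The tetrahedra \eqref{eq:two} share this triangle, so the endpoints of $C_-$ lie on opposite sides of it. Hence $C_{ab}:=C_+\cup C_-$ is a bipyramid, with positive triangulation \eqref{eq:three} and negative triangulation \eqref{eq:two}.

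Merging the tetrahedra of each arc, we obtain a subdivision $\Sigma$ of $Q$ into the tetrahedra of $\Lambda$ and the $4N$ bipyramids $C_{ab}$. (Two of these cells meet in a convex subcomplex of their simplicial boundaries, hence in a common face.) The triangulation given by any placing order refines $\Sigma$.

\medskip
\textbf{The voters.} For $i\in[N]$, let $\omega_i$ induce the triangulation given by the order
\[2i,\ 2i+1,\ \dots,\ 2i+2N-1.\]
Voter $i$ dissents exactly on the arcs $(2i-2,2i)$, $(2i-1,2i)$ and $(2i-1,2i+1)$. The second entry of such an arc determines $i$. This proves claim (B).

\medskip
\textbf{The obstruction.} The triangulation $T_0$ uses \eqref{eq:three} for every arc. Let $\mathcal X$ be the set of these $12N$ tetrahedra. Each shares a triangle with the other two in its bipyramid. In addition, the three tetrahedra in \eqref{eq:three} contain, respectively, the triangles
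\[\{v_a,p_a,y_{ab}\},\qquad\{v_b,p_b,y_{ab}\},\qquad\{v_b,p_b,v_a\}.\]
Every triangle in this list arises from two different arcs:
\[
\begin{array}{c|c}
\text{triangle}&\text{arcs}\\\hline
\{v_c,p_c,v_{c-1}\}&(c,c+1)\ \text{and}\ (c-1,c)\\
\{v_c,p_c,v_{c-2}\}&(c-1,c)\ \text{and}\ (c-2,c)\\
\{v_c,p_c,z_c\}&(c-2,c)\ \text{and}\ (c,c+2)
\end{array}
\]
So each tetrahedron of $\mathcal X$ shares a triangle with at least three others of $\mathcal X$. In a shelling of $T_0$, the last member of $\mathcal X$ would therefore contribute to $h_3$ or $h_4$. But $T_0$ has no interior vertices, so it is $2$-stacked, and $h_3=h_4=0$ by (F4). This proves claim (C).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}(B)}]
For $d\ge8$, take the profile of Theorem~\ref{thm:ball} with $N=d-3$. Then $T_0$ is $3$-stacked, and $|C_+|+|D_C|\le4$ for every issue. So Theorem~\ref{thm:majority} and Corollary~\ref{cor:transfer} apply with $k=3$. The polytope has $5N+2=5d-13$ vertices. For $d=7$, take the vertex figure of the $8$-dimensional example at a voter.
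\end{proof}

This obstruction is combinatorial, so no other realization of these polytopes has a regular $3$-stacked triangulation either. It can also be phrased in terms of the boundary alone. Following \cite{BD}, a sphere is \Defn{$k$-stellated} if it arises from the boundary of a simplex by bistellar moves whose new minimal faces have at most $k$ vertices.

\begin{cor}
For $k\ge3$ and $d\ge2k+1$, there is a simplicial $d$-polytope that has a $k$-stacked triangulation but whose boundary is not $k$-stellated.
\end{cor}

\begin{proof}
Take $P$ from Theorem~\ref{thm:main}(B), and suppose that $\partial P$ is $k$-stellated. Start from a $d$-simplex, and perform each move by gluing a $d$-simplex to the boundary. Inductively, the interior faces have at least $d-k+1>k$ vertices. So the new minimal face of a move is not yet in the ball, and the gluing is a shelling step that keeps the ball $k$-stacked. We obtain a shellable $k$-stacked ball bounded by $\partial P$, contrary to Theorem~\ref{thm:glbt}(B).
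\end{proof}

\section{The number of vertices}\label{sec:few}

Every triangulation of at most $d+3$ points spanning $\R^d$ is regular \cite{Lee91}. For stacked triangulations of simplicial polytopes, this bound cannot be improved in general.

\begin{prp}
For every $s\ge2$ and $d=3s+2$, there is a simplicial $d$-polytope with $d+4$ vertices and $g_{s+2}=0$ whose $(s+1)$-stacked triangulation is not regular.
\end{prp}

\begin{proof}
Take the profile of Lemma~\ref{lem:plane} on six points, and repeat each of its three voters $s$ times. Then $|C_+|+|D_C|=s+2\le\frac d2$ for every issue. Apply Theorem~\ref{thm:majority} and Corollary~\ref{cor:transfer} with $k=s+1$.
\end{proof}

For fixed $k$, on the other hand, the number of vertices of a counterexample must exceed $d$ by a quantity linear in $d$, as it does in Theorem~\ref{thm:main}.

\begin{prp}
Let $T$ be a $k$-stacked triangulation of a simplicial $d$-polytope $P$ with $n$ vertices, $d>k$. If $(k+1)(n-d-1)\le d-k$, then $T$ is regular.
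\end{prp}

\begin{proof}
For an interior ridge $R$ of $T$, let $\rho_R$ be the dependence among the $d+2$ vertices of the two cells at $R$, signed to be positive outside $R$. Its negative part lies in $R$ and is not a face of $P$. So the negative part has at least $d-k+1$ elements, and the positive part at most $k+1$.

If $T$ is not regular, no $\omega$ satisfies $\langle\rho_R,\omega\rangle>0$ for all $R$. The dependences of $P$ form a space of dimension $n-d-1$. By the theorems of Gordan and Carath\'eodory, a positive combination of at most $n-d$ of the $\rho_R$ vanishes. The negative part of one of them is then covered by the positive parts of the others, so that $d-k+1\le(k+1)(n-d-1)$.
\end{proof}

\end{document}
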